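\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title[Detecting closed incompressible surfaces]{The complexity of detecting closed incompressible surfaces in a knot complement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a knot in the $3$-sphere, given by a diagram. We show that it is NP-hard to decide whether the complement of $K$ contains a closed essential surface. As a consequence, it is NP-hard to decide whether a closed triangulated $3$-manifold is Haken. Both problems remain NP-hard for hyperbolic inputs.
\end{abstract}

\maketitle

\section{Overview}

Let $K$ be a knot in $S^3$, given by a diagram, and let $M_K$ be its exterior. The knot is {\em large} if $M_K$ contains a closed essential surface, that is, a closed incompressible surface of positive genus that is not boundary parallel. Otherwise it is {\em small}. We prove that deciding whether $K$ is large is NP-hard (Theorem~\ref{main}). We deduce that deciding whether a closed triangulated $3$-manifold is Haken is NP-hard (Corollary~\ref{haken}). The reductions are deterministic and many-one, and every knot and manifold that they produce is hyperbolic. So unless $\mathrm{P}=\mathrm{NP}$, neither problem has a polynomial time algorithm, and unless $\mathrm{NP}=\mathrm{coNP}$, there is no general system of short certificates for being small or non-Haken.

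Surfaces of a fixed genus are under good control. Hass, Thompson and Tsvietkova showed that their number in a prime alternating link complement is at most polynomial in the crossing number \cite{HTT}. Purcell and Tsvietkova extended this to a wider class of cusped manifolds \cite{PT}, and Lackenby and Tsvietkova gave a bound that is polynomial in the volume for all finite volume hyperbolic $3$-manifolds \cite{LT}. Dunfield, Garoufalidis and Rubinstein studied how the count varies with the Euler characteristic in a fixed manifold \cite{DGR}. Our question is how hard it is to tell whether there is any surface to count.

Jaco and Oertel showed, using normal surfaces, that being Haken is decidable \cite{JO}. Burton, Coward and Tillmann gave a test for large knots that works well in practice, although its known worst case bounds are far from polynomial \cite{BCT}. Several related problems are known to be NP-hard. They include the genus of a knot in a general $3$-manifold \cite{AHT}, the Thurston norm of a link \cite{Lackenby}, Heegaard genus \cite{BDS}, the genus of a non-orientable surface \cite{BMW}, and the existence of certain normal surfaces in a given triangulation \cite{BH}. To our knowledge, no hardness result was known for the existence of a closed essential surface.

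The difficulty lies with the negative instances. A reduction usually assembles a manifold from many gadgets, and the boundaries of the gadgets tend to be incompressible. Here a negative instance must contain no closed essential surface of any genus. The classical small knots, such as two-bridge knots \cite{HT} and Montesinos knots of length three \cite{Oertel}, have a very restricted structure. Agol constructed small manifolds of large Heegaard genus by twisting along curves that cobound thrice-punctured spheres \cite{Agol}, and Worden adapted the construction to knots \cite{Worden}. We use this idea of Agol in a different setting.

Our knots are described by their projections to $S^2$ under the Hopf fibration, with an integer weight on each region. These are Turaev's shadow diagrams \cite{Turaev}. In Sections~\ref{Weights} and~\ref{Small} we show that a knot whose projection is a grid is small, unless some connected set of regions has total weight close to zero. In Section~\ref{Surface} we show that certain connected sets of total weight zero do give essential surfaces. In Section~\ref{Reduction} we choose the weights so that such a set exists exactly when a given planar graph has a connected vertex cover of a given size.

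\section{Weighted diagrams for a knot}\label{Diagrams}

All of our diagrams have the same kind of projection. Fix $m\ge 2$. The {\em grid} is the graph whose vertices are the integer points of $[0,m]\times[0,m+1]$, with edges joining points at distance one. Around each vertex $(i,j)$ draw the diamond $|x-i|+|y-j|=1/2$, and let $\Gamma\subset\R^2\subset S^2$ be the union of the diamonds. We regard $\Gamma$ as a four-valent graph, with a crossing at the midpoint of each grid edge. It is a billiard path in a rectangle whose sides have the coprime lengths $m+1$ and $m+2$, so it is a single immersed circle.

The regions of $\Gamma$ are the {\em black} regions inside the diamonds, the {\em white} regions at the centers of the grid squares, and the {\em outer} region. We label each bounded region by its center. Every edge of $\Gamma$ lies on exactly one black region. Orient the diamond around $(i,j)$ counterclockwise if $i+j$ is even, and clockwise if $i+j$ is odd. This orients the immersed circle.

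Two regions are {\em adjacent} if they share an edge of $\Gamma$, and a set $C$ of regions is {\em connected} if it is connected under adjacency. We write $|\partial C|$ for the number of edges with exactly one side in $C$. If $w$ is a function on regions, then $w(C)$ is its sum over $C$.

Let $p\colon S^3\to S^2$ be the Hopf fibration, let $P$ be a regular neighborhood of $\Gamma$, and let $\sigma$ be a section of $p$ over $P$. For a region $R$, push the oriented boundary of $R$ slightly into $R$ and apply $\sigma$. The resulting loop is homotopic in the solid torus $p^{-1}(R)$ to a multiple $w(R)$ of the fiber. We call $w(R)$ the {\em weight} of $R$. The weights sum to the Euler number up to sign, and we orient the fibers so that the sum is $1$. Changing $\sigma$ by a map $P\to\R/\Z$ changes $w$ by an arbitrary integer function with sum zero. So every integer function with sum $1$ arises from a section.

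Use $\sigma$ to identify $p^{-1}(P)$ with $P\times\R/\Z$, with $\sigma$ at height $0$. Let $D$ be a knot diagram with projection $\Gamma$. We define $K(D,w)$ to be the knot in $\Gamma\times[1/4,3/4]$ that runs over $\Gamma$, at height $1/4$ at each undercrossing and at height $3/4$ at each overcrossing.

\begin{lemma}\label{size}
An ordinary diagram of $K(D,w)$ can be computed in time polynomial in $m$ and $\sum_R|w(R)|$.
\end{lemma}

\begin{proof}
The complement of a fiber over the outer region is a trivial bundle $\R^2\times S^1$. It is embedded in $S^3$ as a standard solid torus with one full twist. In these coordinates $\sigma$ is the graph of a map $P\to S^1$ that winds $w(R)$ times around each bounded region $R$. Using a spanning tree of the adjacency graph, we can choose this map to wind at most $\sum_R|w(R)|$ times along each edge. The knot is then an explicit polygon with polynomially many sides, which we project to a plane.
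\end{proof}

The next lemma uses the decomposition into octahedra given by Costantino and D.~Thurston \cite{CT}. It is needed only for the assertions about hyperbolicity.

\begin{lemma}\label{hyperbolic}
Suppose that every region $R$ satisfies $2|w(R)|-k(R)>2\pi$, where $k(R)$ is its number of edges. Then $K=K(D,w)$ is hyperbolic.
\end{lemma}

\begin{proof}
Remove from $S^3-K$ one fiber over each region. Over $P$, the knot lies on a two-sheeted surface that meets each fiber in two antipodal points. Extend this surface to the removed fibers. Together with the annuli over the edges of the graph dual to $\Gamma$, it cuts the manifold into two ideal octahedra for each crossing. Four octahedra meet at each edge, so regular ideal octahedra give a complete hyperbolic structure. It has cusps with disjoint interiors, tiled by unit squares.

On the cusp over $R$, the fiber has length $2$. Along each edge of $\Gamma$ the two-sheeted surface turns at most half way around the fiber relative to $\sigma$. So the slope that restores $S^3$ has length at least $2|w(R)|-k(R)$. By the Gromov--Thurston $2\pi$ Theorem \cite{BlH}, $S^3-K$ has a complete negatively curved metric of finite volume, and it is therefore hyperbolic by Thurston's hyperbolization theorem.
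\end{proof}

\section{Bounding the weight of a set of regions}\label{Weights}

Let $K=K(D,w)$ and $G=\pi_1(M_K)$. An essential surface in $M_K$ that is closed, or whose boundary consists of meridians, splits $G$ as a non-trivial amalgamated product. Then $G$ acts on a tree with no global fixed point, and each meridian fixes a vertex. In this section and the next we study such actions.

All actions are on simplicial trees and without inversions. We use the basic facts in \cite{Serre, CM}. The translation length $\ell(g)$ is the least distance that $g$ moves a point. If $\ell(g)=0$ then $g$ is {\em elliptic}, and otherwise $g$ translates an axis. A point at distance $d$ from the fixed set or axis is moved a distance $\ell(g)+2d$.

The first lemma will be applied at crossings, and the second along edges.

\begin{lemma}\label{crossing}
Suppose that $g,a,b$ act on a tree, with $a$ and $b$ elliptic, and that $g$, $ag$, $gb$ and $agb$ have translation length at most $\lambda$. Then some vertex is moved a distance at most $\lambda$ by all four of these elements.
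\end{lemma}

\begin{proof}
Choose vertices $z$ fixed by $b$ and $v$ fixed by $a$ so as to minimize
$$s=d(z,v)+d(v,gz).$$
Each element $\gamma=a^igb^j$, with $i,j\in\{0,1\}$, moves $z$ at most $s$. So it is enough to assume that $s>0$ and find $\gamma$ with $\ell(\gamma)=s$.

Suppose first that both terms of $s$ are positive. Consider the path $[z,v]\cup[v,\gamma z]$, where $\gamma z=a^igz$. If it backtracks at $v$ for both values of $i$, then $[v,z]$ and $[v,gz]$ begin with the same edge, and $a$ fixes this edge. Moving $v$ along it would reduce $s$. So we can choose $i$ with no backtracking at $v$. In the same way we can choose $j$ so that $[z,v]$ and $[z,\gamma^{-1}v]=[z,b^{-j}g^{-1}v]$ begin with different edges. The translates of the path under $\gamma$ now form a line, and $\ell(\gamma)=s$.

Otherwise $v=z$ or $v=gz$. Let $a'=a$ in the first case and $a'=g^{-1}ag$ in the second, so that $a'$ fixes $z$. Each $\gamma$ moves $z$ exactly $s$. If none has translation length $s$, then $[z,\gamma z]$ and $[z,\gamma^{-1}z]$ begin with the same edge for every $\gamma$. Comparing the four choices shows that this edge is independent of $\gamma$, and is fixed by $a'$ and $b$. Moving $z$ along it, and keeping the relation $v=z$ or $v=gz$, would reduce $s$ by two.
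\end{proof}

\begin{lemma}\label{edge}
Suppose that $\ell(g)=\lambda>0$, that $\ell(g')\le\lambda$, and that $g^{-1}g'$ is elliptic. Let $z$ and $z'$ be points that are moved at most $\lambda$ by both $g$ and $g'$.
\begin{enumerate}
\item If $\ell(g')=\lambda$, then the signed distances from $z$ to $z'$ along the axes of $g$ and $g'$ are equal.
\item If $\ell(g')<\lambda$, then $d(z,z')\le 6\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), both points lie on both axes. If the signed distances differ, then $g^{-1}$ and $g'$ translate in the same direction along a common segment. This gives $\ell(g^{-1}g')=2\lambda$, a contradiction.

In (2), both points lie on the axis of $g$, and within $\lambda/2$ of the fixed set or axis of $g'$. If $d(z,z')>6\lambda$, then these two sets share a segment of length $5\lambda$. The element $g^{-1}g'$ translates a short interval at the middle of this segment along the segment, by the non-zero amount $\lambda\pm\ell(g')$. An elliptic element cannot do this.
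\end{proof}

\begin{lemma}\label{weightbound}
Suppose that $G$ acts on a tree $T$, that the meridians are elliptic, and that the fiber over some region is not elliptic. Then there is a non-empty connected set $C$ of regions with $|w(C)|\le 6\,|\partial C|$.
\end{lemma}

\begin{proof}
Let $\lambda>0$ be the largest translation length of a fiber over a region. Let $C$ be a connected component of the set of regions where this maximum is attained.

At a crossing $c$, take $\sigma(c)$ as base point. Each of the four regions at $c$ gives a loop that moves into the region at height $0$, runs around a fiber, and returns. Changing the side on which this loop passes the lower strand multiplies it on the left by a meridian. Changing the side on which it passes the upper strand multiplies it on the right by a meridian. So the four loops have the form $g$, $ag$, $gb$, $agb$, with $a$ and $b$ meridians.

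By Lemma~\ref{crossing}, we can assign a vertex of $T$, called its {\em mark}, to each lift of $\sigma(c)$ to the universal cover of $S^3-K$, so that the four corresponding deck transformations move the mark at most $\lambda$. Since $G$ acts freely on the lifts, we can do this equivariantly.

Let $e$ be an oriented edge of a region $R\in C$, and lift the path $\sigma(e)$. The fiber over $R$ defines the same deck transformation $g$ at both ends of the lift, so both marks lie on the axis of $g$. Let $d_R(e)$ be the signed distance between them. A lift of the entire loop $\sigma(\partial R)$ has endpoints that differ by $g^{w(R)}$. Hence
$$\sum_{e\subset\partial R}d_R(e)=\lambda\, w(R).$$

Now sum over all $R\in C$. The fibers on the two sides of an edge differ by a meridian, so Lemma~\ref{edge} applies to every edge that occurs. An edge with both sides in $C$ occurs twice, with opposite orientations, and its contributions cancel. An edge with one side in $C$ contributes at most $6\lambda$ in absolute value.
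\end{proof}

\section{Shrinking curves in a grid}\label{Small}

We now consider an action of $G$ on a tree $T$ in which the meridians, and the fibers over all the regions, are elliptic. Let $c$ be a finite union of disjoint simple closed curves in $S^2$ that miss the crossings and are transverse to $\Gamma$. We say that $c$ is {\em adapted} if, for every component $U$ of $S^2-c$, the image of $\pi_1(p^{-1}(U)-K)$ in $G$ fixes a vertex of $T$. Our goal is to show that the empty set is adapted.

\begin{lemma}\label{adapted}
There is an adapted collection of curves.
\end{lemma}

\begin{proof}
Divide $S^2$ into disks around the crossings, bands along the edges, and disks in the regions. We build an equivariant map from the universal cover of $S^3-K$ to $T$.

The fundamental group of the part over a crossing disk is generated by the elements $g,a,b$ of the last proof. It fixes a vertex by Lemma~\ref{crossing} with $\lambda=0$. Send each lift of this part to such a vertex, equivariantly. The part over a band is the product of a thrice-punctured sphere and an interval. Map each lift, through the interval, to the segment between the vertices assigned to its ends. The stabilizer of the lift fixes this segment. Finally, the map is now defined on the boundary of a lift of the solid torus over a region disk. There it is constant on fibers, and its image lies in the subtree fixed by the fiber. Extend it over the disk, with values in this subtree.

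After making these extensions transverse to the midpoints of the edges of $T$, the preimage of the midpoints lies over a collection of curves $c$. A lift of a component of the complement maps into the star of one vertex, so its stabilizer fixes that vertex.
\end{proof}

Three moves take an adapted collection to an adapted collection.

1) Delete a curve that bounds a disk disjoint from $\Gamma$ and from the other curves. This adds a solid torus to one piece, and does not enlarge the image of its fundamental group.

2) Push an arc across a bigon that it forms with an edge of $\Gamma$, where the interior of the bigon misses $\Gamma\cup c$. One piece shrinks. The piece on the other side gains a solid torus containing an unknotted arc of $K$, whose fundamental group is generated by that of the twice-punctured annulus along which it is attached.

3) Push an innermost arc that cuts off a corner of a region across the crossing at that corner. The arc moves to the opposite region. We call this a {\em flip}. The tori over $c$ stay transverse to $K$, so a flip is induced by an isotopy of $(S^3,K)$.

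\begin{lemma}\label{shrink}
The empty collection is adapted, and so $G$ fixes a vertex of $T$.
\end{lemma}

\begin{proof}
Choose an adapted $c$ that minimizes $|c\cap\Gamma|$. By move (1), we may assume that each of its curves meets $\Gamma$. Suppose that $c$ is not empty. By move (2), no arc of $c$ in a region has both ends on the same edge, and this remains true after any number of flips. So if an arc cuts off a corner, all the arcs in that corner are parallel to it, and the innermost one can be flipped.

Perform flips that move an arc from a bounded region to the right, upward, or into the outer region, for as long as possible. This process ends, since the number of arcs is constant. Record each curve by the sequence of regions that it visits, and consider a maximal run of bounded regions. This is a path in the plane with steps $(\pm1/2,\pm1/2)$ and no backtracking.

At an interior local minimum of $x$ along the path, an arc cuts off the right-hand corner of its region, and another flip is possible. So $x$ has no interior local minimum, and similarly neither does $y$. In particular the path is not closed. Its ends are black regions on the sides of the grid. It has at least one step, since each such region shares only one edge with the outer region.

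Look at the first step from either end. If the end is on the top or bottom side and the step goes to the right, then we can flip to the right. If the end is on the left or right side and the step goes up, then we can flip upward. It follows that a first step can go to the right only from an interior point of the left side, and it then goes down. Likewise a first step can go up only from an interior point of the bottom side, and it then goes to the left.

Since $x$ has no interior local minimum, the first step from one of the ends goes to the right. Similarly the first step from one of the ends goes up. So the path joins the left side to the bottom side. It leaves the left side going down and leaves the bottom side going left, so both coordinates are monotone. It is therefore the straight segment from $(0,j)$ to $(j,0)$, for some $j<m$.

Thus every bounded region that $c$ visits has $x+y<m$. Now perform flips that move an arc from a bounded region to the left, downward, or into the outer region, for as long as possible. These preserve the condition $x+y<m$. But by the argument above, turned through half a revolution, each maximal run now joins the right side to the top side. This is a contradiction.
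\end{proof}

A {\em boundary slope} of $K$ is the slope of the boundary curves of an orientable incompressible surface in $M_K$ that has non-empty boundary and is not boundary parallel.

\begin{theorem}\label{small}
Suppose that $|w(C)|>6\,|\partial C|$ for every non-empty connected set $C$ of regions. Then $K(D,w)$ is small, and its meridian is not a boundary slope.
\end{theorem}

\begin{proof}
Otherwise $G$ acts on a tree with elliptic meridians and no global fixed point. The fibers over the regions are elliptic by Lemma~\ref{weightbound}, which contradicts Lemma~\ref{shrink}.
\end{proof}

The set of all regions always satisfies the hypothesis, since it has weight $1$ and $|\partial C|=0$.

\section{Building an incompressible surface}\label{Surface}

A {\em flow} is an integer function $\phi$ on the edges of $\Gamma$. For a region $R$, let $\partial\phi(R)$ be the sum of $\pm\phi(e)$ over the edges of $R$, with the positive sign when $R$ lies to the left of $e$.

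In this section $K=K(D,w)$, and $H$ is a set of black regions, called {\em holes}. A crossing is a {\em free corner} if it is a corner of exactly one hole. We assume the following.
\begin{enumerate}
\item[(H1)] The holes span a disconnected forest in the grid.
\item[(H2)] Each hole $R$ has $|w(R)|\ge2$.
\item[(H3)] At each free corner, the oriented strand that leaves the boundary of the hole passes under the strand that joins it.
\item[(H4)] There is a flow $\phi$ that is zero on the edges of the holes, is at least $2$ on all other edges, and has $\partial\phi(R)=w(R)$ for every $R\notin H$.
\end{enumerate}

Choose a map $\psi\colon P\to\R/\Z$ that vanishes near the crossings and along the edges of the holes, and winds $\phi(e)$ times along each other edge $e$. The section $\sigma-\psi$ has weights $w-\partial\phi$, so it extends over every region that is not a hole. Let $\Sigma$ be $S^2$ with a small open disk removed from each hole. We extend the section over $\Sigma$, and use it to identify $p^{-1}(\Sigma)$ with $\Sigma\times\R/\Z$.

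In these coordinates the heights of $K$ at the crossings and along the edges of the holes are unchanged. Along each other edge $e$ we can arrange that the height is strictly increasing, and it then passes through zero $\phi(e)$ times. For small $\epsilon>0$, define
$$M_1=\Sigma\times[\epsilon,1-\epsilon],\qquad S=\partial M_1,$$
and let $M_2$ be the closure of $S^3-M_1$. We will show that $S-K$ is incompressible, by cutting each side along annuli that miss $K$.

The annuli $\partial\Sigma\times[-\epsilon,\epsilon]$ cut $M_2$ into a solid torus for each hole and the product $\Sigma\times[-\epsilon,\epsilon]$. The knot crosses this product in monotone arcs.

The tangle $K\cap M_1$ projects onto $\Gamma$, except for $\phi(e)$ gaps in each edge $e$. For each tree $F$ of the forest, the boundaries of its holes lie in one component of the projection. This component consists of those boundaries and two short stubs at each free corner. Take a regular neighborhood in $S^2$ of its union with the holes of $F$. This is a disk $\Delta_F$, and the disks for different trees are disjoint. The annulus $A_F=\partial\Delta_F\times[\epsilon,1-\epsilon]$ cuts off from $M_1$ the piece
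$$Y_F=(\Delta_F\cap\Sigma)\times[\epsilon,1-\epsilon].$$
In the rest of $M_1$ all the arcs of $K$ are monotone, so that piece is again a product.

Call a properly embedded disk in one of these pieces {\em bad} if it misses $K$, and its boundary is either an essential curve in $S-K$, or the union of an arc in $S-K$ and a single spanning arc of a cutting annulus.

\begin{lemma}\label{crown}
The piece $Y_F$ contains no bad disk.
\end{lemma}

\begin{proof}
For each edge of each hole of $F$, draw an arc from the boundary circle of $\Sigma$ in that hole to $\partial\Delta_F$, crossing $\Gamma$ once, at that edge. Over this arc lies a rectangle that is punctured once by $K$. It has one side on $A_F$ and three sides on $S$.

These rectangles cut $Y_F$ into balls, one for each crossing, and each ball contains two strands of $K$. The rectangles and $A_F$ meet the boundary of a ball in one disk at a free corner, and in two disks at a crossing where two holes touch. We call these disks {\em patches}. Each patch consists of two rectangles and a strip of $A_F$ between them, and contains one end of each of the two strands. The rest of the boundary of the ball lies in $S$.

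Suppose that there is a bad disk $E$. If it has an arc on $A_F$, we can isotope it so that this arc misses the rectangles. Subject to this, choose $E$ to meet the rectangles in as few components as possible. No circle of intersection surrounds a puncture, since a meridian is non-trivial in homology, and other circles can be removed by surgery on $E$. If an arc of intersection does not separate the puncture from the side on $A_F$, we can cut $E$ along an outermost such arc, and one of the two resulting disks is bad. So every arc of intersection separates the puncture from $A_F$.

If there are such arcs, let $E'$ be an outermost subdisk of $E$ that does not meet $A_F$. Otherwise let $E'=E$. The disk $E'$ lies in one ball. Its boundary either misses the patches, or meets them in a single arc that separates the two punctures of a patch. Since $E'$ misses $K$, the two ends of each strand lie on the same side of it.

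Suppose that $\partial E'$ misses the patches. Then both strands, and all the patches, lie on one side of $E'=E$. So $\partial E$ bounds a disk in $S-K$, and $E$ is not bad.

Hence $E'$ separates the two strands. This is impossible where two holes touch, since $E'$ misses the second patch. So we are at a free corner, and $E'$ meets both the patch and the complementary disk in one arc. Join the two punctures of the patch by an arc in the patch, and the other two by an arc in the complementary disk. These arcs can each be chosen to cross $\partial E'$ once. Each strand is unknotted, so the resulting knot is trivial.

We now compute this knot directly. Draw the crossing with the hole to the south. By (H3), up to reflection, one strand $\alpha$ starts at the southwest rectangle, passes under the other, and ends on the top of the ball in the northeast. The other strand $\beta$ starts at the southeast rectangle, passes over $\alpha$, and ends on the bottom of the ball in the northwest. Slide these two endpoints in $S$ to the south side, the first around the east of the crossing and the second around the west. Then $\alpha$ passes over $\beta$ once before the original crossing and once after it, and the strands form an alternating twist with three crossings. The two joining arcs, to the north and to the south, close this twist to a trefoil. This is a contradiction.
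\end{proof}

\begin{theorem}\label{large}
If {\rm (H1)--(H4)} hold, then the meridian of $K$ is a boundary slope. Moreover, $M_K$ contains a closed essential surface that remains incompressible after Dehn filling along any slope at distance at least $2$ from the meridian.
\end{theorem}

\begin{proof}
By (H1), the core of each cutting annulus is essential in $\Sigma$, and by (H2) the annuli in $M_2$ are also essential in the solid tori. So the annuli are incompressible. If $S-K$ had a compressing disk, we could choose it to meet the annuli only in spanning arcs. The disk itself, or an outermost subdisk, would then be bad.

A product piece has no bad disk, since its top and bottom are disjoint and incompressible. The solid torus over a hole $R$ has none, since its cutting annulus winds $|w(R)|\ge2$ times around it. The remaining pieces have none by Lemma~\ref{crown}. So $S\cap M_K$ is incompressible. It has positive genus and non-empty meridional boundary, and thus the meridian is a boundary slope.

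Culler, Gordon, Luecke and Shalen proved that if $r$ is a boundary slope of a knot exterior, then one of the following holds \cite[Theorem 2.0.3]{CGLS}. The filling along $r$ is Haken; or it is a connected sum of two lens spaces; or the exterior fibers over the circle with planar fibers of boundary slope $r$; or the exterior contains a closed incompressible surface that remains incompressible in every filling at distance greater than $1$ from $r$. Filling along the meridian gives $S^3$, so only the last case is possible.
\end{proof}

\section{Encoding a graph in a knot}\label{Reduction}

A {\em connected vertex cover} of a graph is a set of vertices that meets every edge and spans a connected subgraph. Garey and Johnson showed that it is NP-complete to decide whether a planar graph $J$ of maximum degree four has a connected vertex cover with at most $k$ vertices \cite{GJ}. We may assume that $J$ is connected, with at least two edges and at least $k$ vertices. A cover can then be enlarged to have exactly $k$ vertices.

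We first draw the problem in the grid. In each face of $J$, place a tree of maximum degree three whose leaves are attached at the corners of that face. Subdivide every edge of these trees, and let $J'$ be their union. It is a simple plane graph of maximum degree four that contains the vertices of $J$.

\begin{lemma}\label{cover}
A set $X$ of vertices of $J$ is a connected vertex cover if and only if $J'-X$ is a forest.
\end{lemma}

\begin{proof}
The faces of $J'$ correspond to the edges of $J$. Deleting a vertex of $X$ merges the faces that correspond to the edges at that vertex. All of the faces merge into one exactly when $X$ is a connected vertex cover.
\end{proof}

In polynomial time we can draw a subdivision of $J'$ along the lines of the integer lattice \cite{Valiant}. Scale the drawing by $10$, translate it by a vector in $(10\Z)^2$, and choose $m$ so that it lies in $[10,m-10]^2$. We single out four kinds of black region.

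1) The {\em gates} are the vertices of $J$.

2) The {\em walls} are the other grid points on the drawing, together with all four grid neighbors of every gate.

3) Each gate $v$ has four {\em reservoirs}, at the points $v+(\pm2,\pm3)$.

4) The {\em spare} region is at $(5,5)$.

All other regions, including the white regions and the outer region, are {\em ordinary}. The gates and walls span a subdivision of $J'$ with some pendant edges added. Every grid neighbor of a reservoir or of the spare region is ordinary. The gates are oriented counterclockwise and the reservoirs clockwise.

We choose the diagram $D$ as follows. Suppose that a crossing lies between black regions $R$ and $R'$, where $R$ is a wall, a reservoir or the spare region, and $R'$ is a gate or is ordinary. There we make the strand that leaves $\partial R$ pass under. All other crossings are arbitrary.

Let $N$ be the number of edges of $\Gamma$, which exceeds the number of regions. Let $q$ be the number of bounded ordinary regions. Define
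$$
r(R)=\begin{cases}
1 & \text{for a bounded ordinary region,}\\
N & \text{for a gate,}\\
N^2 & \text{for a reservoir,}\\
N^3 & \text{for a wall,}\\
-(q+kN+4kN^2) & \text{for the outer region,}
\end{cases}
$$
and choose the value on the spare region so that $r$ has sum zero. That value is negative, and $|r(C)|<N^4$ for every set $C$ of regions.

Let $u$ be the flow that is $1$ on the edges of the ordinary black regions and $0$ elsewhere. Let $h$ equal $5N\,\partial u$ on the ordinary regions, $16$ on the gates, $-4$ on the reservoirs, and $0$ on the walls and the spare region. Then $h$ also has sum zero. We define
$$w=7N\,(r+N^4h),$$
except that we add $1$ to the weight of the spare region. Let $K=K(D,w)$. The function $r$ encodes the problem, and $h$ is there to make the flow in (H4) positive.

\begin{lemma}\label{no}
If $J$ has no connected vertex cover with $k$ vertices, then $K$ is small and its meridian is not a boundary slope.
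\end{lemma}

\begin{proof}
If the conclusion fails, Theorem~\ref{small} gives a non-empty connected set $C$, other than the set of all regions, with $|w(C)|\le6N$. This forces $r(C)+N^4h(C)=0$, and hence $r(C)=0$. The complement of $C$ has sum zero as well. The outer and spare regions are the only ones where $r$ is not positive, so $C$ contains exactly one of them.

Let $C_0$ be whichever of $C$ and its complement contains the outer region. Reading the equation $r(C_0)=0$ in base $N$, we see that $C_0$ consists of all the ordinary regions, a set $X$ of $k$ gates, and $4k$ reservoirs. Its complement consists of at least two black regions and no others, so is not connected. Thus $C=C_0$.

A cycle in $J'-X$ would give a cycle of the grid whose vertices lie outside $C$. This would separate a white region from the outer region, although both lie in the connected set $C$. So $J'-X$ is a forest, and $X$ is a connected vertex cover by Lemma~\ref{cover}.
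\end{proof}

\begin{lemma}\label{yes}
If $J$ has a connected vertex cover $X$ with $k$ vertices, then {\rm (H1)--(H4)} hold for some set of holes.
\end{lemma}

\begin{proof}
Let $C$ consist of the ordinary regions, the gates in $X$, and the reservoirs of those gates. Let $H$ be its complement. The holes span a forest by Lemma~\ref{cover}, and the spare region is an isolated vertex of it. This gives (H1). Since $r(R)$ is never divisible by $N^4$, every region has $|w(R)|\ge7N-1$, which gives (H2). A gate in $H$ is surrounded by walls and has no free corner, so (H3) follows from the choice of $D$.

We build the flow for (H4) in three steps. Let $\phi_1$ be $4$ on the edges of the gates in $X$, $1$ on the edges of their reservoirs, and $0$ elsewhere. Then $\partial\phi_1=h$ on these gates and reservoirs.

In each quadrant at a gate of $X$, the function $\partial\phi_1$ is $-4$ on the white region next to the gate, and $1$ on each of the four white regions next to the reservoir. These white regions lie in one square of the scaled lattice, and can be joined within it through ordinary regions. Sending a unit along each of $16k$ such paths gives a flow $\phi_2$, supported where $u=1$, such that $\partial(\phi_1+\phi_2)$ vanishes on all ordinary regions. We have $|\phi_2|\le16k<4N$. So the flow $5Nu+\phi_1+\phi_2$ vanishes on the edges of the holes, is at least $1$ on all other edges, and has boundary equal to $h$ on $C$.

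Finally, $C$ is connected, since a forest does not separate the sphere. As $r(C)=0$, there is a flow $\phi_3$, supported on the edges crossed by a spanning tree of $C$, with $\partial\phi_3=r$ on $C$. Up to sign, each of its values is the sum of $r$ over a set of regions, so $|\phi_3|<N^4$. The flow
$$\phi=7N\big(N^4(5Nu+\phi_1+\phi_2)+\phi_3\big)$$
satisfies (H4).
\end{proof}

\begin{theorem}\label{main}
It is NP-hard to decide whether the exterior of a knot in $S^3$, given by a diagram, contains a closed essential surface. This remains true for hyperbolic knots.
\end{theorem}

\begin{proof}
The number $m$ and the weights are bounded by a polynomial in the size of $J$. So a diagram of $K$ can be computed from $(J,k)$ in polynomial time, by Lemma~\ref{size}. Every region has at most $N$ edges and has $|w(R)|\ge7N-1$, so $K$ is hyperbolic by Lemma~\ref{hyperbolic}. If $J$ has a connected vertex cover with $k$ vertices, then $K$ is large by Lemma~\ref{yes} and Theorem~\ref{large}. If not, then $K$ is small by Lemma~\ref{no}.
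\end{proof}

Dehn surgery carries the result over to closed manifolds.

\begin{corollary}\label{haken}
It is NP-hard to decide whether a closed orientable triangulated $3$-manifold is Haken. This remains true for hyperbolic manifolds obtained by surgery on a knot in $S^3$.
\end{corollary}

\begin{proof}
We need a slope that is not a boundary slope of $K$, and whose filling takes few tetrahedra. Triangulate $M_K$ in polynomial time, with the meridian as an edge path \cite{HLP}. By attaching polynomially many tetrahedra to the boundary, to flip edges and to cover vertices of valence three, we arrange that the boundary has one vertex. Let $t$ be the total number of tetrahedra, and use two boundary edges as a basis for the slopes.

For such a triangulation, Jaco and Sedgwick showed that every boundary slope is the slope of a vertex normal surface \cite{JS}. Vertex solutions have coordinates at most $2^{7t-1}$ \cite{HLP}. Each attached tetrahedron at most doubles the length of an edge path representing the meridian. So the meridian and all boundary slopes have coordinates $(a,b)$ with $|a|,|b|\le A$, where $A=2^{O(t)}$.

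Let $f_j$ be the Fibonacci numbers and $\tau$ the golden ratio. Filling along $(f_j,f_{j+1})$ is achieved by attaching a layered solid torus with $O(j)$ tetrahedra \cite{JS}. Since
$$|a\tau-b|\,|a\tau^{-1}+b|=|a^2+ab-b^2|\ge1,$$
the distance from this slope to $(a,b)$ is
$$|af_{j+1}-bf_j|\ \ge\ \frac{f_j}{2A}-A\tau^{-j}.$$
Choose $j=O(t)$ so that this is at least $9$, and let $M$ be the filled manifold. The filling slope is not a boundary slope. Two non-hyperbolic fillings of a hyperbolic knot exterior are at distance at most $8$ \cite{LM}, and the meridian gives one of them. So $M$ is hyperbolic, and in particular irreducible.

If $J$ has the required cover, then $M$ is Haken by Theorem~\ref{large}. If not, then $K$ is small. An incompressible surface in $M$, isotoped to meet the core of the filling minimally, would give either a closed essential surface in $M_K$ or an essential surface whose boundary has the filling slope. Neither exists, so $M$ is not Haken.
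\end{proof}

\begin{remark}
The meridian of $K$ is a boundary slope exactly when $J$ has the required cover. So it is also NP-hard to decide whether a given slope is a boundary slope of a knot in $S^3$, even when the slope is the meridian.
\end{remark}

\begin{remark}
We have not shown that these problems lie in NP. The reduction also relies on cancellation between weights of opposite signs, and makes no attempt to produce alternating knots. It leaves open whether largeness can be decided in polynomial time for the alternating links studied in \cite{HTT}.
\end{remark}

\end{document}
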